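\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bS{\mathbb{S}}
\def\bW{\mathbf{W}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\fA{\mathfrak{A}}
\def\sA{\mathsf{A}}
\def\sH{\mathsf{H}}
\def\cPP{\mathcal{P}^\infty(\bP)}
\def\dT{d_{\mathrm T}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[A Kubo-Ando theorem for probability measures]
{A Kubo-Ando theorem for operator means of probability measures}
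\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the monotone, congruence invariant and normalized means of boundedly supported
probability measures on the cone of positive invertible operators. They correspond
bijectively, through a Dirichlet principle, to minimal systems of Hilbert spaces and
subspaces indexed by Young diagrams. No continuity is assumed. We deduce that every such mean
is holomorphic in the measure on an explicit complex domain and is Lipschitz for the
$1$-Wasserstein distance on bounded sets, in both cases with the best universal constant.
We also extend every symmetric two-variable operator mean to probability measures by an
explicit formula, and solve the problem of Lawson-Lim and Hiai-Lim on continuity in the
strong operator topology.
\end{abstract}

\maketitle

\section{Introduction}

The theory of operator means rests on a classification theorem. Kubo and Ando \cite{KA}
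showed that the binary operations on positive operators that satisfy a few natural axioms
are precisely
\begin{equation}\label{F-1.1}
A\sigma B=\int_{[0,1]}A\,!_tB\,dm(t),\qquad A\,!_tB:=((1-t)A^{-1}+tB^{-1})^{-1},
\end{equation}
where $m$ is a probability measure, uniquely determined by $\sigma$. Beyond two variables the
subject has grown mainly by constructions. These include the mean of Ando, Li and Mathias
\cite{ALM}, the Karcher mean \cite{Mo,BH,LL1}, the power means \cite{LP} and the solutions of
generalized Karcher equations \cite{Pa1}. The last three are defined for probability measures
on the cone $\bP$ of positive invertible operators. Hiai and Lim \cite{HL} then proposed axioms
of Kubo-Ando type for means of probability measures, and built a large class of examples by a
fixed point method.

These axioms call for a counterpart of \eqref{F-1.1}. For a fixed number of variables,
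operator monotone functions are represented by resolvents and Schur complements
\cite{PT,Pa2}. P\'alfia \cite{Pa3} carried this method over to means of probability measures
by viewing them as functions of a random operator. The linear pencils in his representation
come from supporting hyperplanes and are not unique. Moreover, the Schur complement of a
general pencil depends on the random operator itself and not only on its distribution. To our
knowledge, no description has been available of the data that produce means of probability
measures.

In this paper we give such a description. Attach a Hilbert space $W_\lambda$ to each Young
diagram $\lambda$, and choose a closed subspace
$$
E_\lambda\subset W_\lambda\oplus\bigoplus_{\kappa\nearrow\lambda}W_\kappa,
$$
where $\kappa$ runs over the diagrams obtained from $\lambda$ by removing a box. Choose also
a unit vector in $W_\emptyset$ orthogonal to $E_\emptyset$. These choices are subject to no
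further condition, and each of them defines a mean by a Dirichlet principle. We prove that
every monotone, congruence invariant and normalized mean arises in this way, from a minimal
system that is unique up to isomorphism. The main step is to show that a mean of classical
random operators extends to noncommuting ones. The extension is invariant under an
infinite-dimensional unitary group, and the Young diagrams label the representations of
that group which occur.

Section 2 contains the definitions, and Section 3 the classification (Theorem \ref{T-3.1}).
In Section 4 we see that the continuity axiom and the additional properties studied in
\cite{HL} are automatic. We also settle the problem on strong continuity posed in
\cite[Section 8]{LL1} and at the end of \cite[Section 5]{HL} (Theorem \ref{T-4.2}).
The examples in Section 5 extend every symmetric two-variable mean to probability measures
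(Theorem \ref{T-5.1}), and show that the corresponding statement for three variables is false.
Section 6 gives two applications. The first is an analogue, in the measure variable, of
L\"owner's continuation theorem: every mean of measures on $\{aI\le A\le bI\}$ continues
holomorphically to the complex measures of mass one and total variation less than
$(b+a)/(b-a)$ (Theorem \ref{T-6.1}). The second is a sharp Lipschitz bound for the
$1$-Wasserstein distance, which yields an ergodic theorem in operator norm for every mean
(Theorem \ref{T-6.3} and Corollary \ref{C-6.4}).

\section{Definitions}

Throughout, $\cH$ is a separable infinite-dimensional complex Hilbert space, $\bP$ is the set
of positive invertible operators on $\cH$, and $\bP_d$ is the same set for $\bC^d$.
Inner products are linear in the second variable, and $xy^*$ is the operator
$z\mapsto\<y,z\>x$. An operator on one factor of a tensor product is identified with its
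ampliation. We write SOT for the strong operator topology,
$\dT(A,B):=\|\log A^{-1/2}BA^{-1/2}\|$ for the Thompson metric, and
$$
\Sigma_{a,b}:=\{A\in\bP:aI\le A\le bI\},\qquad0<a<b.
$$

Let $\cPP$ be the set of Borel probability measures on $\bP$, for the norm topology, that
are concentrated on a separable subset of some $\Sigma_{a,b}$. This is the class used in
\cite{HL}. The \emph{stochastic order} $\mu\le\nu$ means that $\mu(U)\le\nu(U)$ for all closed
upper sets $U\subset\bP$. By a \emph{random operator} we mean a Borel map $X:[0,1]\to\bP$ with
separable range contained in some $\Sigma_{a,b}$. The elements of $\cPP$ are exactly the laws
of random operators. For a map $M$ on $\cPP$ we write $M(X)$ for its value at the law of $X$.
Two standard facts will be used.
\begin{itemize}
\item[(F1)] $\mu\le\nu$ if and only if $\mu,\nu$ are the laws of random operators $X,X'$ with
$X\le X'$ pointwise. This is Strassen's theorem \cite{St}; see \cite[Section 4]{Pa3}.
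\item[(F2)] If $\mu_k,\mu\in\cPP$ and $\mu_k\to\mu$ weakly on the Polish space
$(\Sigma_{a,b},\mathrm{SOT})$, then they are the laws of $\Sigma_{a,b}$-valued random
operators with $X_k(s)\to X(s)$ in SOT for a.e.\ $s$. This is Skorokhod's theorem. Note that
a norm closed separable set is SOT-Borel and carries the same Borel sets for both topologies,
because closed balls are SOT-closed.
\end{itemize}

\begin{definition}\label{D-2.1}
A \emph{Kubo-Ando mean on $\cPP$} is a map $M:\cPP\to\bP$ with the following properties.
\begin{itemize}
\item[(M1)] \emph{Monotonicity}: $\mu\le\nu$ implies $M(\mu)\le M(\nu)$.
\item[(M2)] \emph{Congruence invariance}: $M(CXC^*)=CM(X)C^*$ for every random operator $X$
and every invertible $C\in B(\cH)$.
\item[(M3)] \emph{Normalization}: $M(\delta_I)=I$.
\end{itemize}
\end{definition}

If $M$ is such a mean, then so is its \emph{adjoint} $M^*(X):=M(X^{-1})^{-1}$. The simplest
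examples are the arithmetic mean $\sA(\mu):=\int A\,d\mu(A)$ and the harmonic mean
$\sH:=\sA^*$. The Karcher mean, the power means and all derived operator means of \cite{HL}
are further examples \cite[Proposition 6.3]{HL}.

An \emph{operator mean} in the sense of \cite[Definition 2.5]{HL} satisfies (M1), (M3),
positive homogeneity and \emph{monotone continuity}. The last condition says that
$M(\mu_k)\to M(\mu)$ in SOT if $\mu_1\le\mu_2\le\dots\le\mu$ or $\mu_1\ge\mu_2\ge\dots\ge\mu$,
and $\mu_k\to\mu$ weakly as in (F2). It will turn out that the Kubo-Ando means are exactly
the congruence invariant operator means.

Next we recall the shorted operator \cite{AT}. A \emph{triple} $(\cK,\Gamma,u)$ consists of a
Hilbert space $\cK$, an orthogonal projection $\Gamma$ on $\cK$ and a unit vector $u$ with
$\Gamma u=0$. The isometry $\xi\mapsto\xi\otimes u$ from $\cH$ to $\cH\otimes\cK$ is also
denoted by $u$. Let $X\in B(\cH\otimes\cK)$ satisfy $\Re X\ge\delta I$ with $\delta>0$. The
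compression of $X$ to $\cH\otimes\Gamma\cK$ is invertible. Hence for each $\xi\in\cH$ there is
a unique $v$ such that
\begin{equation}\label{F-2.1}
v\in\xi\otimes u+\cH\otimes\Gamma\cK,\qquad\Gamma Xv=0.
\end{equation}
Define $\Phi(X)\in B(\cH)$ by $\Phi(X)\xi:=u^*Xv$. Then $\Phi(\tau X)=\tau\Phi(X)$ for $\tau>0$.
Since $\<\xi,\Phi(X)\xi\>=\<v,Xv\>$, we have $\Re\Phi(X)\ge\delta I$. If $X$ is positive, then
\begin{equation}\label{F-2.2}
\<\xi,\Phi(X)\xi\>=\min_{\eta\in\cH\otimes\Gamma\cK}\<\xi\otimes u+\eta,X(\xi\otimes u+\eta)\>.
\end{equation}
If $X=I-Y$ with $\|Y\|<1$, then $v=\sum_{j\ge0}(\Gamma Y)^ju\xi$, so that
\begin{equation}\label{F-2.3}
\Phi(I-Y)=I-\sum_{k\ge1}u^*Y(\Gamma Y)^{k-1}u.
\end{equation}
The same definitions apply with $\bC^d$ in place of $\cH$.

Let $\cL:=L^2[0,1]$, let $e\in\cL$ be the constant function $1$, and put $\cL_0:=e^\perp$.
Let $\cG$ be the group of unitaries on $\cL$ that fix $e$, identified with the unitary group
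of $\cL_0$. We use Schur-Weyl duality in the following form (see \cite{Se,BN}). To each Young
diagram $\lambda$ corresponds an irreducible representation
$\bS_\lambda\subset\cL_0^{\otimes|\lambda|}$ of $\cG$, where $\bS_\emptyset=\bC$. These are
pairwise inequivalent. The space $\cL_0^{\otimes m}$ is a finite direct sum of copies of the
$\bS_\lambda$ with $|\lambda|=m$, and the commutant of $\cG$ on it is spanned by the
permutations of the factors. Pieri's rule gives unitary equivalences
$\cL_0\otimes\bS_\kappa\cong\bigoplus_{\lambda:\,\kappa\nearrow\lambda}\bS_\lambda$, which we
fix once and for all. A direct sum of copies of the $\bS_\lambda$ is called a \emph{tensor
representation}. A subrepresentation of a tensor representation is again one, and so is any
unitary representation that is the closed span of tensor subrepresentations.

\begin{definition}\label{D-2.2}
A \emph{Young system} $\bW$ consists of separable Hilbert spaces $W_\lambda$ (possibly zero)
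and closed subspaces
$$
E_\lambda\subset V_\lambda:=W_\lambda\oplus\bigoplus_{\kappa\nearrow\lambda}W_\kappa,
$$
one for each Young diagram $\lambda$, and of a unit vector $u\in W_\emptyset\ominus E_\emptyset$.
It is \emph{minimal} if the following holds: whenever $W'_\lambda\subset W_\lambda$ are closed
subspaces such that $u\in W'_\emptyset$ and each
$W'_\lambda\oplus\bigoplus_{\kappa\nearrow\lambda}W'_\kappa$ is invariant under the projection
onto $E_\lambda$, we have $W'_\lambda=W_\lambda$ for all $\lambda$. An \emph{isomorphism} of
Young systems is a family of unitaries $W_\lambda\to\widetilde W_\lambda$ that carries $u$ to
$\tilde u$ and each $E_\lambda$ onto $\widetilde E_\lambda$.
\end{definition}

For a Young system put $\cF:=\bigoplus_\lambda\bS_\lambda\otimes W_\lambda$. By Pieri's rule,
\begin{equation}\label{F-2.4}
\cK:=\cL\otimes\cF=(e\otimes\cF)\oplus(\cL_0\otimes\cF)=\bigoplus_\lambda\bS_\lambda\otimes V_\lambda.
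\end{equation}
Let $\Gamma$ be the projection onto $\cE:=\bigoplus_\lambda\bS_\lambda\otimes E_\lambda$, and
identify $u$ with $e\otimes u$. Then $(\cK,\Gamma,u)$ is a triple. The action of $\cG$ on
$\cK$ commutes with $\Gamma$ and fixes $u$.

The closed subspaces of $\cK$ invariant under both $B(\cL)$ and $\cG$ are those of the form
$\cL\otimes\bigoplus_\lambda\bS_\lambda\otimes W'_\lambda$. The smallest closed subspace that
contains $u$ and is invariant under $B(\cL)$ and $\Gamma$ is $\cG$-invariant. Hence $\bW$ is
minimal if and only if $u$ is cyclic for $B(\cL)$ and $\Gamma$.

\section{The classification theorem}

Let $\bW$ be a Young system. A random operator $X$ acts by multiplication on
$\cH\otimes\cK=L^2([0,1];\cH\otimes\cF)$. We define $M_\bW(X):=\Phi(X)$, that is,
\begin{equation}\label{F-3.1}
\<\xi,M_\bW(X)\xi\>=\min_{\eta\in\cH\otimes\cE}\int_0^1
\bigl\<\xi\otimes u+\eta(s),X(s)(\xi\otimes u+\eta(s))\bigr\>\,ds.
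\end{equation}
This section is devoted to the proof of the main theorem.

\begin{thm}\label{T-3.1}\leavevmode
\begin{itemize}
\item[(1)] For every Young system $\bW$, the operator $M_\bW(X)$ depends only on the law of
$X$, and $M_\bW$ is a Kubo-Ando mean on $\cPP$.
\item[(2)] Every Kubo-Ando mean on $\cPP$ equals $M_\bW$ for some minimal Young system $\bW$.
\item[(3)] Two minimal Young systems define the same mean if and only if they are isomorphic.
\end{itemize}
\end{thm}

\begin{remark}\label{R-3.2}
Triples of this kind underlie the abstract theory of composites \cite{Mi}. The
representation for a fixed number of variables (Lemma \ref{L-3.6}) is a form of the known
results of \cite{PT,Pa2,Pa3}. The passage from positive definite functions on partitions to
representation spaces (Lemma \ref{L-3.8}) is modeled on the analysis by Gu\c t\u a and Maassen
\cite{GM} of the generalized Brownian motions of Bo\.zejko and Speicher \cite{BS}, where pair
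partitions and creation operators take the place of our set partitions and projection $\Gamma$.
\end{remark}

Let $\Pi_k$ be the set of partitions of $\{1,\dots,k\}$. For $\pi\in\Pi_k$ we number the
$|\pi|$ blocks by their least elements, and write $\pi(i)$ for the number of the block
containing $i$. For $T_1,\dots,T_k\in B(\cL)$ and a block $B=\{i_1<\dots<i_l\}$ put
$T_B:=T_{i_1}\cdots T_{i_l}$, and set
$$
\xi_\pi(T):=\bigotimes_{B\in\pi}T_Be\in\cL^{\otimes|\pi|},\qquad
\varphi_\pi(T):=\prod_{B\in\pi}\<e,T_Be\>.
$$
Let $\fA$ be the universal unital $*$-algebra generated by $B(\cL)$ and a projection $\gamma$,
with the same unit as $B(\cL)$. It is spanned by the words $T_1\gamma T_2\cdots\gamma T_k$.
A function $c:\bigcup_k\Pi_k\to\bC$ is called \emph{positive definite} if there is a state
$\psi$ on $\fA$ such that $\psi(\gamma)=0$ and
\begin{equation}\label{F-3.2}
\psi(T_1\gamma T_2\cdots\gamma T_k)=\sum_{\pi\in\Pi_k}c(\pi)\varphi_\pi(T).
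\end{equation}
We will pass from means to positive definite functions, and from these to Young systems.
We begin with the opposite direction.

\begin{lemma}\label{L-3.3}
For every Young system there is a function $c$ such that
\begin{equation}\label{F-3.3}
\<u,T_1\Gamma T_2\cdots\Gamma T_ku\>=\sum_{\pi\in\Pi_k}c(\pi)\varphi_\pi(T),
\qquad T_1,\dots,T_k\in B(\cL).
\end{equation}
\end{lemma}

\begin{proof}
An intertwiner will mean a bounded operator commuting with the actions of $\cG$. We claim that
every intertwiner $\Theta:\cL^{\otimes m}\to\cL\otimes\cF$ has the form
$$
\Theta(x_1\otimes\dots\otimes x_m)=e\otimes\Theta_0(x_1\otimes\dots\otimes x_m)
+\sum_{j=1}^mx_j\otimes\Theta_j\Bigl(\bigotimes_{i\ne j}x_i\Bigr)
$$
with intertwiners $\Theta_0,\dots,\Theta_m$ into $\cF$. Let $Q:=I-ee^*$. The part
$(ee^*\otimes I)\Theta$ has this form. To treat $(Q\otimes I)\Theta$, decompose
$\cL^{\otimes m}=\bigoplus_{J\subset\{1,\dots,m\}}\cL_0^{\otimes J}$. The action of the scalar
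unitaries on $\cL_0$ shows that a summand with $|J|=l$ is mapped into $\cL_0\otimes\cF_{l-1}$,
where $\cF_{l-1}:=\bigoplus_{|\lambda|=l-1}\bS_\lambda\otimes W_\lambda$ and $\cF_{-1}:=0$.
For $l\ge1$ the space $\cF_{l-1}$ is an invariant subspace of $\cL_0^{\otimes(l-1)}\otimes W$,
where $W:=\bigoplus_\lambda W_\lambda$ carries the trivial action. By Schur-Weyl duality, an
intertwiner $\cL_0^{\otimes l}\to\cL_0^{\otimes l}\otimes W$ is a sum of maps
$x\mapsto Ux\otimes w_U$, with $U$ a permutation of the factors and $w_U\in W$. Compose each
of them with the projection onto $\cL_0\otimes\cF_{l-1}$. The result sends
$x_1\otimes\dots\otimes x_m$ to $Qx_j\otimes\Theta'(\bigotimes_{i\ne j}x_i)$, where $j$ is the
factor that $U$ moves to the first place and $\Theta'$ is an intertwiner. Since
$Qx_j=x_j-\<e,x_j\>e$, the claim follows.

We now show by induction on $k$ that
$$
T_1\Gamma T_2\cdots\Gamma T_ku=\sum_{\pi\in\Pi_k}\Theta_\pi\xi_\pi(T)
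$$
with intertwiners $\Theta_\pi:\cL^{\otimes|\pi|}\to\cK$ independent of $T$. For $k=1$ the left
side is $T_1e\otimes u$. For the induction step, expand $T_2\Gamma\cdots\Gamma T_ku$ and apply
the claim to each intertwiner $\Gamma\Theta_\pi$. Then $T_1$ acts on the first tensor factor,
which is either $e$ or $T_Be$ for a block $B$. In the first case $\{1\}$ becomes a new block,
and in the second case $1$ joins $B$. This completes the induction. Finally, $\Theta_\pi^*u$ is
a $\cG$-fixed vector in $\cL^{\otimes|\pi|}$, hence a multiple of $e^{\otimes|\pi|}$. This gives
\eqref{F-3.3}.
\end{proof}

Given $c$, a measure $\mu$ and $\tau>0$, put
\begin{equation}\label{F-3.4}
p_{k,\tau}(\mu):=\sum_{\pi\in\Pi_k}c(\pi)\int
\Bigl(I-\frac{A_{\pi(1)}}\tau\Bigr)\cdots\Bigl(I-\frac{A_{\pi(k)}}\tau\Bigr)
\,d\mu(A_1)\cdots d\mu(A_{|\pi|}).
\end{equation}

\begin{lemma}\label{L-3.4}
Let $\bW$ be a Young system with function $c$.
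\begin{itemize}
\item[(1)] If $X$ takes values in $\Sigma_{a,b}$ and has law $\mu$, then for every $\tau\ge b$,
\begin{equation}\label{F-3.5}
M_\bW(X)=\tau I-\tau\sum_{k\ge1}p_{k,\tau}(\mu).
\end{equation}
\item[(2)] If $X_j,X$ take values in $\Sigma_{a,b}$ and $X_j(s)\to X(s)$ in SOT for a.e.\ $s$,
then $M_\bW(X_j)\to M_\bW(X)$ in SOT.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Y:=I-X/\tau$, so that $\|Y\|\le1-a/\tau$. Under the hypothesis of (2), the multiplication
operators $X_j$ converge boundedly to $X$ in SOT. Hence every term of the series \eqref{F-2.3}
converges in SOT, and the $k$th term is bounded by $(1-a/\tau)^k$. This proves (2). For (1) we
need $u^*Y(\Gamma Y)^{k-1}u=p_{k,\tau}(\mu)$. When $X$ is a simple function, this is
\eqref{F-3.3} for multiplications by indicator functions. The general case follows by bounded
pointwise approximation.
\end{proof}

In the next three lemmas $M$ is a Kubo-Ando mean on $\cPP$.

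\begin{lemma}\label{L-3.5}
For each nonzero closed subspace $\cH_1\subset\cH$ there is a map $M_{\cH_1}$, defined on the
laws of random operators on $\cH_1$ and satisfying {\rm(M1)--(M3)}, such that $M_\cH=M$ and
$$
M_{\cH_1\oplus\cH_2}(X_1\oplus X_2)=M_{\cH_1}(X_1)\oplus M_{\cH_2}(X_2).
$$
If $Q$ is the projection onto $\cH_1$, then $QM(X)Q\le M_{\cH_1}(QXQ)$ on $\cH_1$. For
$\dim\cH_1=d<\infty$ we obtain a map $M_d$ with values in $\bP_d$ that does not depend on
$\cH_1$, and for every injective linear map $V:\bC^d\to\bC^{d'}$,
\begin{equation}\label{F-3.6}
V^*M_{d'}(X)V\le M_d(V^*XV).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=X_1\oplus X_2$ on $\cH_1\oplus\cH_1^\perp$. Congruence by $I\oplus(-I)$ shows that
$M(X)$ is block diagonal. Congruence by $I\oplus t^{1/2}I$ shows that its first block is
unchanged if $X_2$ is replaced by $tX_2$. Any other random operator on $\cH_1^\perp$ lies
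between $t^{-1}X_2$ and $tX_2$ for some $t$. So, by (M1), the first block does not depend on
$X_2$. Call it $M_{\cH_1}(X_1)$. Properties (M1)--(M3) and the direct sum formula follow.
Any unitary between finite-dimensional subspaces extends to $\cH$, so $M_d$ is well defined.

A general $X$ with diagonal blocks $X_{11},X_{22}$ satisfies
$X\le(1+\delta)X_{11}\oplus(1+\delta^{-1})X_{22}$ for all $\delta>0$. Applying $M$, compressing
and letting $\delta\to0$ gives $QM(X)Q\le M_{\cH_1}(QXQ)$. The same argument in $\bC^{d'}$ gives
\eqref{F-3.6} for the coordinate inclusion, and the general case follows from (M2).
\end{proof}

For $A=(A_1,\dots,A_n)\in\bP_d^n$ write $N(A):=M_d(\frac1n\sum_i\delta_{A_i})$.

\begin{lemma}\label{L-3.6}
For every $n$ there are a triple $(\cK_n,\Gamma_n,u_n)$ and mutually orthogonal projections
$P_1,\dots,P_n$ on $\cK_n$ with sum $I$ such that, for all $d$ and all $A\in\bP_d^n$,
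$$
N(A)=\Phi\Bigl(\sum_{i=1}^nA_i\otimes P_i\Bigr).
$$
\end{lemma}

To keep the paper self-contained we prove this in Appendix A. The next lemma is the central
one. It produces a state on the noncommutative algebra $\fA$ from the values of $M$ on
classical random operators.

\begin{lemma}\label{L-3.7}
There is a unique function $c$ on $\bigcup_k\Pi_k$ such that
$N(A)=I-\sum_{k\ge1}p_{k,1}(\frac1n\sum_i\delta_{A_i})$ for all $n,d$ and all $A\in\bP_d^n$ with
$A_i\le I$. This function is positive definite.
\end{lemma}

\begin{proof}
Put $Y_i:=I-A_i$. By Lemma \ref{L-3.6} and \eqref{F-2.3},
$$
N(A)=I-\sum_{k\ge1}\sum_{i_1,\dots,i_k=1}^n
\<u_n,P_{i_1}\Gamma_nP_{i_2}\cdots\Gamma_nP_{i_k}u_n\>\,Y_{i_1}\cdots Y_{i_k}.
$$
The coefficients are determined by $N$, because a noncommutative polynomial that vanishes on
Hermitian matrices of all sizes is zero. Since $N$ is symmetric in its arguments, the
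coefficient of $Y_{i_1}\cdots Y_{i_k}$ depends only on the partition $\theta\in\Pi_k$ into
level sets of $j\mapsto i_j$. Denote it by $m_n(\theta)$. Write $\pi\le\theta$ if $\pi$ refines
$\theta$. For $n\ge k$, the term of degree $k$ equals $p_{k,1}(\frac1n\sum_i\delta_{A_i})$,
formed with a function $c_n$ on $\Pi_k$, if and only if
\begin{equation}\label{F-3.7}
m_n(\theta)=\sum_{\pi\le\theta}c_n(\pi)n^{-|\pi|},\qquad\theta\in\Pi_k.
\end{equation}
This triangular system has a unique solution $c_n$. Repeating each $A_i$ $l$ times does not
change the measure $\frac1n\sum_i\delta_{A_i}$. Hence $c_{nl}=c_n$ by uniqueness, and so
$c_n=c_{nl}=c_l$ whenever $n,l\ge k$. Call the common value $c$. The case $n<k$ reduces to the
case $n\ge k$ by repetition. This proves the first assertion.

For $T\in B(\cL)$ let $T^{(i)}$ act as $T$ on the $i$th factor of $\cL^{\otimes n}$. The rules
$$
T\longmapsto\sum_{i=1}^nT^{(i)}\otimes P_i,\qquad\gamma\longmapsto I\otimes\Gamma_n
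$$
define a unital $*$-representation of $\fA$ on $\cL^{\otimes n}\otimes\cK_n$. Let $\psi_n$ be
the state given by the vector $e^{\otimes n}\otimes u_n$. Then $\psi_n(\gamma)=0$ and, for
$n\ge k$,
$$
\psi_n(T_1\gamma T_2\cdots\gamma T_k)
=\sum_{\theta\in\Pi_k}n(n-1)\cdots(n-|\theta|+1)\,m_n(\theta)\,\varphi_\theta(T).
$$
In \eqref{F-3.7} we have $|\pi|>|\theta|$ unless $\pi=\theta$. So the coefficient of
$\varphi_\theta(T)$ tends to $c(\theta)$ as $n\to\infty$. Thus $\psi_n$ converges pointwise to
a state that vanishes at $\gamma$ and satisfies \eqref{F-3.2}.
\end{proof}

\begin{lemma}\label{L-3.8}
Every positive definite function $c$ satisfies \eqref{F-3.3} for some minimal Young system,
and this system is unique up to isomorphism.
\end{lemma}

\begin{proof}
Let $\cK$ be the GNS space of $\psi$, with cyclic vector $u$. The algebra $\fA$ is spanned by
unitaries, so it acts by bounded operators. The image $\Gamma$ of $\gamma$ is a projection with
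$\Gamma u=0$. For $x,y\in\fA$, formula \eqref{F-3.2} shows that $T\mapsto\psi(xTy)$ is a finite
sum of functionals $\<z,Tz'\>$. Hence $B(\cL)$ acts normally, and we may write
$\cK=\cL\otimes\cF$ with $T$ acting as $T\otimes I$.

For $g\in\cG$ let $\alpha_g$ be the automorphism of $\fA$ with $\alpha_g(T)=gTg^*$ and
$\alpha_g(\gamma)=\gamma$. It preserves $\psi$, so
\begin{equation}\label{F-3.8}
R(g)xu:=\alpha_g(x)u,\qquad x\in\fA,
\end{equation}
defines a unitary representation of $\cG$ that fixes $u$ and commutes with $\Gamma$. Since
$R(g)(g^*\otimes I)$ commutes with $B(\cL)$, we have $R(g)=g\otimes R_0(g)$ for a unitary
representation $R_0$ on $\cF$.

We show that $R$ is a tensor representation. Fix $k$, put
$w(T):=T_1\Gamma\cdots\Gamma T_ku$, and let $\cK^{(k)}$ be the closed span of these vectors.
Expand
$$
\<w(T),w(T')\>=\psi(T_k^*\gamma\cdots\gamma\,T_1^*T_1'\,\gamma\cdots\gamma T_k')
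$$
by \eqref{F-3.2}. Each partition contributes a constant times a product of factors
$\<T_Be,T'_{B'}e\>$, $\<T_Be,e\>$ and $\<e,T'_{B'}e\>$, in which $B$ and $B'$ run once through
the blocks of two partitions $\pi,\pi'\in\Pi_k$. Such a product equals
$\<\xi_\pi(T),C\xi_{\pi'}(T')\>$ for a contraction $C$ independent of $T,T'$. Consequently
$$
(\xi_\pi(T))_{\pi\in\Pi_k}\longmapsto w(T)
$$
extends to a bounded linear map from a closed invariant subspace of
$\bigoplus_{\pi\in\Pi_k}\cL^{\otimes|\pi|}$ onto a dense subspace of $\cK^{(k)}$. This map is an
intertwiner. By polar decomposition, $\cK^{(k)}$ is a separable tensor representation. These
spaces span $\cK$, so the same holds for $\cK$.

The subrepresentation $e\otimes\cF$ is equivalent to $R_0$. Therefore
$\cF=\bigoplus_\lambda\bS_\lambda\otimes W_\lambda$ with separable $W_\lambda$, and
\eqref{F-2.4} holds. By Schur's lemma the range of $\Gamma$ is
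$\bigoplus_\lambda\bS_\lambda\otimes E_\lambda$ with closed subspaces
$E_\lambda\subset V_\lambda$, and the fixed vector $u$ lies in $V_\emptyset=W_\emptyset$.
We have obtained a Young system satisfying \eqref{F-3.3}. It is minimal because $u$ is cyclic.

Suppose that two minimal systems satisfy \eqref{F-3.3} with the same $c$. By the uniqueness of
the GNS representation there is a unitary $U:\cK\to\widetilde\cK$ that intertwines the actions
of $\fA$ and sends $u$ to $\tilde u$. In any Young system the action of $\cG$ satisfies
\eqref{F-3.8}, so $U$ also intertwines the actions of $\cG$. Hence
$U=I_\cL\otimes\bigoplus_\lambda(I\otimes U_\lambda)$ with unitaries
$U_\lambda:W_\lambda\to\widetilde W_\lambda$. These form an isomorphism.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{T-3.1}]
(1) By \eqref{F-3.5}, $M_\bW(X)$ depends only on the law of $X$. It is positive invertible by
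\eqref{F-3.1}. Property (M1) follows from \eqref{F-3.1} and (F1). Property (M2) holds because
$C^*$ maps $\cH\otimes\cE$ onto itself, and (M3) holds because $u\perp\cE$. Note also that
\eqref{F-3.5} respects direct sums, so it remains valid for the matrix means $(M_\bW)_d$.

(2) Let $c$ be the function attached to $M$ by Lemma \ref{L-3.7}. Let $\bW$ be the minimal
system given by Lemma \ref{L-3.8}, and put $M':=M_\bW$. By \eqref{F-3.5} and homogeneity,
$M_d$ and $M_d'$ agree on all finitely supported measures with rational weights.

Let $X$ be a random $d\times d$ matrix with $aI\le X\le bI$. For large $j$ choose a simple
function $X_j$ with the same bounds and $\|X_j-X\|\le1/j$. Remove a set $\Omega_j$ of measure
at most $2^{-j}$ so that the remaining parts of the level sets of $X_j$ have rational measure.
Put $X_j^\pm:=X_j\pm I/j$ off $\Omega_j$, and $X_j^-:=aI$, $X_j^+:=bI$ on $\Omega_j$. Then
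$X_j^-\le X\le X_j^+$, so
$$
M_d'(X_j^-)=M_d(X_j^-)\le M_d(X)\le M_d(X_j^+)=M_d'(X_j^+).
$$
Since $X_j^\pm\to X$ a.e., Lemma \ref{L-3.4}\,(2) gives $M_d=M_d'$.

Now let $X$ take values in $\Sigma_{a,b}$. Choose finite rank projections $Q_j\nearrow I$ and
put $X_j:=Q_jXQ_j+a(I-Q_j)$. By Lemma \ref{L-3.5} and the finite-dimensional case,
$$
Q_jM(X)Q_j\le M_{Q_j\cH}(Q_jXQ_j)=Q_jM'(X_j)Q_j.
$$
Letting $j\to\infty$ and using Lemma \ref{L-3.4}\,(2), we get $M\le M'$. The adjoints of $M$
and $M'$ also agree on matrices, and the adjoint of $M'$ has the continuity property of Lemma
\ref{L-3.4}\,(2), because inversion is SOT-continuous on $\Sigma_{a,b}$. So the same argument
gives $M^*\le(M')^*$, that is, $M\ge M'$.

(3) Isomorphic systems clearly give the same mean. If two minimal systems give the same mean,
then their functions $c$ agree by \eqref{F-3.5} and the uniqueness in Lemma \ref{L-3.7}.
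They are then isomorphic by Lemma \ref{L-3.8}.
\end{proof}

\begin{remark}\label{R-3.9}
The proof also shows that \eqref{F-3.5} is an affine bijection between the positive definite
functions on set partitions and the Kubo-Ando means on $\cPP$. In this form of the theorem,
the numbers $c(\pi)$ play the role of the moments of the measure $m$ in \eqref{F-1.1}.
\end{remark}

\section{Basic properties}

In \cite{HL} continuity is an axiom, and concavity and the harmonic-arithmetic bounds are
further properties that are verified for the derived means. For congruence invariant means
they all follow from monotonicity.

\begin{cor}\label{C-4.1}
Let $M$ be a Kubo-Ando mean on $\cPP$.
\begin{itemize}
\item[(1)] $M(\delta_A)=A$ for all $A\in\bP$, and $\sH\le M\le\sA$.
\item[(2)] $M((1-t)X+tX')\ge(1-t)M(X)+tM(X')$ for all random operators $X,X'$ and $0<t<1$.
\item[(3)] If $\mu_k\to\mu$ weakly on $(\Sigma_{a,b},\mathrm{SOT})$, then $M(\mu_k)\to M(\mu)$
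in SOT.
\end{itemize}
In particular, $M$ is an operator mean in the sense of \cite{HL} and has all the properties
{\rm(i)--(viii)} listed there.
\end{cor}

\begin{proof}
The identity $M(\delta_A)=A$ follows from (M2) and (M3). Taking $\eta=0$ in \eqref{F-3.1} gives
$M\le\sA$, and the same bound for $M^*$ gives $\sH\le M$. Part (2) holds because \eqref{F-3.1}
is a minimum of linear functions of $X$. Part (3) follows from (F2) and Lemma
\ref{L-3.4}\,(2).
\end{proof}

Lawson and Lim \cite[Section 8]{LL1} asked whether the $n$-variable Karcher mean is
SOT-continuous on order intervals. Hiai and Lim \cite[Section 5]{HL} asked whether property (3)
holds for their operator means, and proved it for $\sA$ and $\sH$. Corollary \ref{C-4.1}
answers both questions for congruence invariant means, including the Karcher mean. The
following direct argument covers the remaining ones.

\begin{thm}\label{T-4.2}
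Let $M:\cPP\to\bP$ satisfy {\rm(M1)} and monotone continuity. If $\mu_k\to\mu$ weakly on
$(\Sigma_{a,b},\mathrm{SOT})$, then $M(\mu_k)\to M(\mu)$ in SOT.
\end{thm}

\begin{proof}
Take $X_k,X$ as in (F2) and finite rank projections $Q_j\nearrow I$. Put $D_k:=X_k-X$ and
$D'_k:=X_k^{-1}-X^{-1}$. These are bounded in norm by $C:=\max\{b,1/a\}$ and tend to $0$ in SOT
a.e. Hence $\|D_kQ_j\|+\|D_k'Q_j\|\to0$ a.e.\ for each $j$. So every subsequence has a further
subsequence $(k_j)$ for which the set
$$
\Omega_j:=\{s:\|D_{k_j}(s)Q_j\|+\|D'_{k_j}(s)Q_j\|>1/j\}
$$
has measure at most $2^{-j}$. For a self-adjoint $D$ and a projection $Q$ we have
$$
D=DQ+QD(I-Q)+(I-Q)D(I-Q)\le2\|DQ\|I+\|D\|(I-Q).
$$
Therefore $D_{k_j}$ and $D'_{k_j}$ are bounded above by
$$
\Delta_j:=\frac2jI+C(I-Q_j)+C\,1_{\bigcup_{l\ge j}\Omega_l}I,
$$
which decreases to $0$ in SOT a.e. It follows that
$$
M((X^{-1}+\Delta_j)^{-1})\le M(\mu_{k_j})\le M(X+\Delta_j).
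$$
Both outer terms tend to $M(\mu)$ in SOT by monotone continuity, and hence so does the middle
one. Since the first subsequence was arbitrary, the theorem follows.
\end{proof}

\section{Examples}

In the examples below, all spaces $W_\lambda$ that are not mentioned are zero. The diagram with
one box is denoted by $(1)$.

\subsection{Arithmetic and harmonic means}

Let $W_\emptyset=\bC$, so that $\cK=\cL$ and $V_{(1)}=\bC$. The choice $E_{(1)}=0$ gives $\sA$.
The choice $E_{(1)}=\bC$ gives $\cE=\cL_0$ and the mean $\sH$, because
\begin{equation}\label{F-5.1}
\min_{z\in\cH\otimes\cL_0}\int_0^1\<\xi+z(s),X(s)(\xi+z(s))\>\,ds=\<\xi,\sH(X)\xi\>,
\end{equation}
the minimum being attained at $\xi+z=X^{-1}\sH(X)\xi$.

\subsection{Extension of two-variable means}

Let $W_\emptyset=W_{(1)}=\bC$ and $0\le r<\infty$. Take
$$
E_{(1)}:=\bC(\sqrt r,1)\subset W_{(1)}\oplus W_\emptyset,\qquad
E_\lambda:=V_\lambda\quad\mbox{for }|\lambda|=2.
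$$
Then $\cK=\cL\oplus(\cL\otimes\cL_0)$, and $\cE$ consists of the vectors
$(z,\sqrt r\,e\otimes z+z')$ with $z\in\cL_0$ and $z'\in\cL_0\otimes\cL_0$. Write $H:=\sH(\mu)$.
In \eqref{F-3.1}, minimize first over $z'$, using \eqref{F-5.1} with $\cH\otimes\cL_0$ in place
of $\cH$. What remains to be minimized over $z\in\cH\otimes\cL_0$ is
$$
\int_0^1\bigl(\<\xi+z,X(\xi+z)\>+r\<z,Hz\>\bigr)\,ds
=\int_0^1\<\xi+z,(X+rH)(\xi+z)\>\,ds-r\<\xi,H\xi\>.
$$
By \eqref{F-5.1} again, the mean of this system is
\begin{equation}\label{F-5.2}
M^{(r)}(\mu):=\biggl[\int(A+r\sH(\mu))^{-1}\,d\mu(A)\biggr]^{-1}-r\sH(\mu).
\end{equation}
We also put $M^{(\infty)}:=\sA$.

Symmetrization procedures extend a symmetric two-variable mean to $n$ variables, for one $n$
at a time \cite{Pa0,HW}. Weighted versions for a subclass of symmetric means were defined in
\cite{PV} as divergence centers. The family \eqref{F-5.2} gives a monotone extension to all
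probability measures for every symmetric mean.

\begin{thm}\label{T-5.1}
Let $\sigma$ be a two-variable operator mean with $A\sigma B=B\sigma A$, and let $m$ be its
measure in \eqref{F-1.1}. Then
$$
\widehat\sigma(\mu):=\int_{[0,1]}M^{(r(t))}(\mu)\,dm(t),\qquad r(t):=\frac{(2t-1)^2}{4t(1-t)},
$$
is a Kubo-Ando mean on $\cPP$, and $\widehat\sigma(\frac12\delta_A+\frac12\delta_B)=A\sigma B$
for all $A,B\in\bP$.
\end{thm}

\begin{proof}
The integrand is bounded, and norm continuous for $0<t<1$. Properties (M1)--(M3) are preserved
by integration. Since $\sigma$ is symmetric, it remains to show that
$$
M^{(r(t))}\bigl(\tfrac12\delta_A+\tfrac12\delta_B\bigr)=\tfrac12(A\,!_tB+A\,!_{1-t}B).
$$
This is clear for $t=0,1$. For $0<t<1$ we may assume by congruence that $A=I$, and then by
functional calculus that $A,B$ are scalars $a,b$. Put $p:=(a+b)/2$, $d:=(a-b)/2$ and
$h:=ab/p$. Since $r/(1+r)=(2t-1)^2$ for $r=r(t)$, the left side is
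$$
\frac{(a+rh)(b+rh)}{p+rh}-rh=\frac{(1+r)ab}{p+rh}=\frac{pab}{p^2-(2t-1)^2d^2}.
$$
This equals the right side, because $a\,!_tb=ab/(p+(2t-1)d)$.
\end{proof}

\subsection{An obstruction in three variables}

Write $!$ for $!_{1/2}$. The mean $\frac13(A\,!\,B+B\,!\,C+C\,!\,A)$ is symmetric, monotone and
congruence invariant. Nevertheless it has no extension to probability measures.

\begin{prop}\label{P-5.2}
No Kubo-Ando mean $M$ on $\cPP$ satisfies
$$
M\bigl(\tfrac13(\delta_A+\delta_B+\delta_C)\bigr)=\tfrac13(A\,!\,B+B\,!\,C+C\,!\,A),
\qquad A,B,C\in\bP.
$$
\end{prop}

\begin{proof}
Let $M=M_\bW$, and let $c_2,c_3$ be the values of $c$ at the one-block partitions in $\Pi_2$
and $\Pi_3$. Take a unit vector $f\in\cL_0$ and put $T:=fe^*$, $P:=ff^*$ and $x:=Tu$. Then
$\|x\|=1$ and $Px=x$. Since $\<e,Te\>=\<e,Pe\>=0$, formula \eqref{F-3.3} gives
$\<x,\Gamma x\>=c_2$ and $\<x,\Gamma P\Gamma x\>=c_3$. Hence
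$0\le c_2=\<x,P\Gamma x\>\le\|P\Gamma x\|=\sqrt{c_3}$.

For a small scalar function $Y$ with integral zero, \eqref{F-2.3} and \eqref{F-3.3} give
$$
M(1-Y)=1-c_2\int Y^2-c_3\int Y^3+O(\|Y\|_\infty^4).
$$
At the scalars $(1+2s,1-s,1-s)$ this is $1-2c_2s^2+2c_3s^3+O(s^4)$. The given three-variable
mean equals $1-\frac32s^2+\frac34s^3+O(s^4)$ there. This would force $c_2=3/4$ and
$c_3=3/8<c_2^2$, a contradiction.
\end{proof}

\begin{problem}
Theorem \ref{T-3.1} attaches a unique minimal Young system to the Karcher mean and to each power
mean. We have not computed these systems. Can they be described in closed form?
\end{problem}

\section{Applications}

In this section $M=M_\bW$ is an arbitrary Kubo-Ando mean on $\cPP$.

\subsection{Analytic continuation in the measure}

Lawson \cite{La} proved that the Karcher mean is real analytic in each operator argument.
Real analyticity in a probability weight is known for the effective coefficients of certain
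random media \cite{DG}. We show that all means are analytic in the measure, on a common domain.

Fix $0<a<b$. Consider the Banach space of complex Borel measures on $\Sigma_{a,b}$ that are
concentrated on separable sets, with the total variation norm. Put
$$
q:=\frac{b-a}{b+a},\qquad\cD:=\{\nu:\nu(\Sigma_{a,b})=1,\ \|\nu\|<1/q\}.
$$
This is an open convex subset of a closed affine hyperplane, and it contains the probability
measures.

\begin{thm}\label{T-6.1}
The mean $M$ has a unique holomorphic extension $M:\cD\to B(\cH)$, and
$$
\Re M(\nu)\ge\frac{a+b}8\bigl(\|\nu\|^{-2}-q^2\bigr)I,\qquad\nu\in\cD.
$$
In particular, for probability measures $\mu_0,\mu_1$ on $\Sigma_{a,b}$, the function
$w\mapsto M((1-w)\mu_0+w\mu_1)$ is holomorphic in the ellipse $|w|+|1-w|<(b+a)/(b-a)$.
For the harmonic mean the constant $(b+a)/(b-a)$ cannot be increased.
\end{thm}

\begin{proof}
The idea is that a change of measure is a similarity on $\cL$, and \eqref{F-3.3} allows us to
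apply it. Let $\nu\in\cD$ and $r:=\|\nu\|\ge1$. Take a random operator $X$ with law $|\nu|/r$,
and let $y\in\cL$ be the complex conjugate of $r\,(d\nu/d|\nu|)\circ X$. Then
$$
\int f\,d\nu=\<y,f(X)e\>\ \ \mbox{for bounded scalar Borel $f$},\qquad\|y\|=r,\qquad\<y,e\>=1.
$$
Define $Z:=ey^*+r(I-ee^*)\in B(\cL)$. It is invertible, and
$$
Ze=e,\qquad Z^*e=y,\qquad Z^*Z=r^2(I+J),\quad J:=r^{-2}yy^*-ee^*.
$$
The operator $J$ is a difference of two rank one projections whose unit vectors have inner
product $1/r$. So $\|J\|^2=1-r^{-2}$, which gives $\|Z\|^2\le2r^2$ and $\|Z^{-1}\|^2\le2$.

Put $\widetilde X:=ZXZ^{-1}$, and write $X=\frac{a+b}2(I+D)$ with $D=D^*$ and $\|D\|\le q$.
For $x\in\cH\otimes\cL$,
\begin{align*}
2\Re\<(I+J)x,(I+D)x\>&=\|(I+J+D)x\|^2+\|x\|^2-\|Jx\|^2-\|Dx\|^2\\
&\ge(r^{-2}-q^2)\|x\|^2.
\end{align*}
Since $\<Zx,\widetilde XZx\>=\frac{a+b}2r^2\<(I+J)x,(I+D)x\>$, we obtain
\begin{equation}\label{F-6.1}
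\Re\widetilde X\ge\frac{a+b}8(r^{-2}-q^2)I,\qquad\|\widetilde X\|\le2rb.
\end{equation}
Thus $\Phi(\widetilde X)$ is defined, and its real part has the required lower bound.

For bounded scalar Borel functions $f_1,\dots,f_l$ we have
$$
\<e,Zf_1(X)Z^{-1}\cdots Zf_l(X)Z^{-1}e\>=\<y,(f_1\cdots f_l)(X)e\>=\int f_1\cdots f_l\,d\nu.
$$
Apply \eqref{F-3.3} to operators of the form $Zf(X)Z^{-1}$, and approximate the identity map of
the range of $X$ boundedly and pointwise by simple functions, as in Lemma \ref{L-3.4}. For
$\widetilde Y:=I-\widetilde X/\tau$ this gives
$$
u^*\widetilde Y(\Gamma\widetilde Y)^{k-1}u=p_{k,\tau}(\nu),
$$
where $p_{k,\tau}$ is the continuous polynomial in $\nu$ defined by \eqref{F-3.4}.

Now fix $r_0\in(1,1/q)$. By \eqref{F-6.1} there are $\delta,C>0$ with
$\Re\widetilde X\ge\delta I$ and $\|\widetilde X\|\le C$ whenever $\|\nu\|\le r_0$. For
$\tau:=C^2/\delta$ we have
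$\|\widetilde Y\|^2\le1-2\delta/\tau+C^2/\tau^2=1-\delta^2/C^2$. So by \eqref{F-2.3},
$$
\Phi(\widetilde X)=\tau I-\tau\sum_{k\ge1}p_{k,\tau}(\nu),
$$
uniformly for $\|\nu\|\le r_0$. Hence $\Phi(\widetilde X)$ depends only on $\nu$ and is
holomorphic on $\cD$. If $\nu$ is a probability measure, then $Z=I$ and
$\Phi(\widetilde X)=M(\nu)$.

For uniqueness, write $\nu\in\cD$ as $\sum_{j=1}^4z_j\mu_j$ with probability measures $\mu_j$
and $\sum_jz_j=1$. In this complex hyperplane, the points $z$ with $\sum_jz_j\mu_j\in\cD$ form
a convex open set containing the real simplex. So the identity theorem applies.

Finally, $\nu:=(b\,\delta_{bI}-a\,\delta_{aI})/(b-a)$ has mass one and norm $1/q$, and
$\int A^{-1}\,d\nu(A)=0$. Thus $w\mapsto\sH((1-w)\delta_{aI}+w\delta_{bI})$ has a pole on the
boundary of the ellipse.
\end{proof}

\subsection{The $1$-Wasserstein distance}

Let $d_1^W(\mu,\nu)$ be the infimum of $\bE\,\dT(A,B)$ over all random pairs $(A,B)$ with
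marginals $\mu,\nu$. Every operator mean is contractive for the $\infty$-Wasserstein distance
\cite[Theorem 2.8]{HL}. That distance is too strong for limit theorems, since empirical
measures need not converge in it. The Karcher mean is $d_1^W$-contractive \cite{LL2}, and
transport estimates for generalized Karcher means are given in \cite{LeP}. We prove a
$d_1^W$-estimate for all means. It rests on a one-site comparison, of a kind familiar from the
theory of random conductances \cite{GO}.

Fix $n$ and $\xi\in\cH$. Let $P_i\in B(\cL)$ be multiplication by the indicator of
$[\frac{i-1}n,\frac in)$. For $A\in\bP^n$ put $\widehat A:=\sum_iA_i\otimes P_i$, let $v$ solve
\eqref{F-2.1} for $X=\widehat A$, and set
$$
v_i:=P_iv,\qquad\epsilon_i(A):=\<v_i,A_iv_i\>.
$$
Then $\sum_i\epsilon_i(A)=\<\xi,N(A)\xi\>$, where $N(A):=M(\frac1n\sum_i\delta_{A_i})$.

\begin{lemma}\label{L-6.2}
If $A,A'\in\bP^n$ differ only in the $i$th entry and $d:=\dT(A_i,A_i')$, then
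$\epsilon_i(A')\le e^d\epsilon_i(A)$.
\end{lemma}

\begin{proof}
Let $v,v'$ be the two solutions, and write $\epsilon:=\epsilon_i(A)$ and
$\epsilon':=\epsilon_i(A')$. The vector $w:=v'-v$ lies in $\cH\otimes\cE$, so
$$
0=\<w,\widehat{A'}v'-\widehat Av\>
=\sum_{j\ne i}\<w_j,A_jw_j\>+\<v_i'-v_i,A_i'v_i'-A_iv_i\>.
$$
Dropping the nonnegative sum and taking real parts gives
$$
\epsilon+\epsilon'\le\Re\<v_i,(A_i+A_i')v_i'\>
\le\bigl\|A_i^{-1/2}(A_i+A_i')(A_i')^{-1/2}\bigr\|\sqrt{\epsilon\epsilon'}.
$$
Let $C:=A_i^{-1/2}(A_i')^{1/2}=U|C|$. The operator inside the norm is
$(C^*)^{-1}+C=U(|C|^{-1}+|C|)$, and the spectrum of $|C|$ lies in $[e^{-d/2},e^{d/2}]$. Hence
$\epsilon+\epsilon'\le(e^{d/2}+e^{-d/2})\sqrt{\epsilon\epsilon'}$, which implies
$\epsilon'\le e^d\epsilon$.
\end{proof}

\begin{thm}\label{T-6.3}
Suppose that the supports of $\mu,\nu\in\cPP$ each have $\dT$-diameter at most $D$. Then
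$$
\dT(M(\mu),M(\nu))\le e^D\,d_1^W(\mu,\nu).
$$
For the arithmetic mean the constant $e^D$ is best possible.
\end{thm}

\begin{proof}
Fix a coupling of $\mu$ and $\nu$, and let $(A_i,B_i)$ be independent samples from it. Put
$d_i:=\dT(A_i,B_i)$, $\ell:=\bE d_1$ and
$$
C_i(t):=A_i^{1/2}(A_i^{-1/2}B_iA_i^{-1/2})^tA_i^{1/2},\qquad0\le t\le1.
$$
Then $\dot C_i(t)\le d_iC_i(t)$. Let $C(t):=(C_1(t),\dots,C_n(t))$, and let $v(t)$ be the
corresponding solution of \eqref{F-2.1}. Its derivative lies in $\cH\otimes\cE$ and so is
orthogonal to $\widehat C(t)v(t)$. Therefore
$$
\frac d{dt}\<\xi,N(C(t))\xi\>=\sum_i\<v_i,\dot C_iv_i\>\le\sum_id_i\,\epsilon_i(C(t)).
$$
Let $\tilde\epsilon_i$ be the value of $\epsilon_i(C(t))$ after $(A_i,B_i)$ has been replaced by
an independent copy. The weighted geometric mean is monotone and homogeneous, so this
replacement moves $C_i(t)$ by a distance at most $D$. Lemma \ref{L-6.2} gives
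$\epsilon_i(C(t))\le e^D\tilde\epsilon_i$. Moreover, $\tilde\epsilon_i$ is independent of $d_i$
and has the same law as $\epsilon_i(C(t))$. Hence $F(t):=\bE\<\xi,N(C(t))\xi\>$ satisfies
$$
F'(t)\le e^D\sum_i\bE[d_i\tilde\epsilon_i]=e^D\ell\,F(t),
$$
where differentiation under the expectation is justified by the boundedness of the supports.
Thus $F(1)\le\exp(e^D\ell)F(0)$.

As $n\to\infty$, the empirical measures of the $A_i$ and of the $B_i$ converge weakly to $\mu$
and $\nu$ almost surely. By Corollary \ref{C-4.1}\,(3) and bounded convergence,
$M(\nu)\le\exp(e^D\ell)M(\mu)$. Exchanging $\mu$ and $\nu$ and taking the infimum over
couplings proves the inequality.

For sharpness let $0<s<D$, $\mu:=(1-p)\delta_I+p\delta_{e^DI}$ and
$\nu:=(1-p)\delta_I+p\delta_{e^{D-s}I}$. Then $d_1^W(\mu,\nu)\le ps$, while
$\dT(\sA(\mu),\sA(\nu))/p\to e^D(1-e^{-s})$ as $p\to0$. Now let $s\to0$.
\end{proof}

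\begin{cor}\label{C-6.4}
Let $A_1,A_2,\dots$ be a stationary ergodic sequence in $\bP$ with marginal law $\mu\in\cPP$.
Then $M(\frac1n\sum_{i=1}^n\delta_{A_i})\to M(\mu)$ in operator norm almost surely.
\end{cor}

\begin{proof}
The support of $\mu$ is a bounded Polish space for $\dT$. Apply Birkhoff's theorem to a
countable convergence-determining family of bounded continuous functions on it. It follows
that the empirical measures converge to $\mu$ weakly, and hence in $d_1^W$, almost surely.
Now use Theorem \ref{T-6.3}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L-3.6}}

We use the supporting hyperplane method of \cite{Pa2,Pa3}. By Lemma \ref{L-3.5}, $N$ respects
direct sums and satisfies $V^*N(A)V\le N(V^*AV)$ for injective $V$, where
$V^*AV:=(V^*A_iV)_{i=1}^n$. Taking $V=\binom{\sqrt{1-t}\,I}{\sqrt t\,I}$ shows that $N$ is concave.

Fix $B\in\bP_d^n$ and $0\ne\zeta\in\bC^d$. The function $A\mapsto\<\zeta,N(A)\zeta\>$ on
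$\bP_d^n$ is concave, homogeneous and positive. Hence it has a linear majorant
$\sum_i\tr\rho_iA_i$ that equals it at $B$, and necessarily $\rho_i\ge0$. Let $A\in\bP_{d'}^n$,
and let $V:\bC^d\to\bC^{d'}$ be any linear map. Apply the compression inequality to the tuple
$(A_i\oplus I)_i$ and the injective map $\binom V{\delta I}$, and let $\delta\to0$. We get
\begin{equation}\label{F-A.1}
\<V\zeta,N(A)V\zeta\>\le\sum_i\tr\rho_iV^*A_iV.
\end{equation}
Define $N'(A)$ by
$$
\<\xi,N'(A)\xi\>:=\min\Bigl\{\sum_i\tr\rho_iV^*A_iV:V\zeta=\xi\Bigr\}.
$$
This has the form \eqref{F-2.2}, as we now check. Let $\mathcal R$ be the Hilbert space of row
vectors of length $d$. Put $\cK':=\mathcal R^n$, with coordinate projections $P_i'$, and define
$J:\mathcal R\to\cK'$ by $Jy:=(y\rho_i^{1/2})_{i=1}^n$. Let $\Gamma'$ be the projection onto
$\{Jy:y\zeta=0\}$, and put $u':=(I-\Gamma')Jy_0$, where $y_0\zeta=1$. Regard $V$ as an element
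of $\bC^{d'}\otimes\mathcal R$. Then $\sum_i\tr\rho_iV^*A_iV$ is the quadratic form of
$\sum_iA_i\otimes P_i'$ at $JV$. As $V$ ranges over the solutions of $V\zeta=\xi$, the vector
$JV$ ranges over $\xi\otimes u'+\bC^{d'}\otimes\Gamma'\cK'$. So $N'(A)$ is given by
\eqref{F-2.2} for $(\cK',\Gamma',u')$, except that $u'$ need not yet be a unit vector.

By \eqref{F-A.1} we have $N\le N'$ in all dimensions, and the choice $V=I$ gives
$\<\zeta,N'(B)\zeta\>=\<\zeta,N(B)\zeta\>$. Given finitely many pairs $(B^j,\zeta^j)$, apply
this to their direct sum. Since $N\le N'$ and both respect direct sums,
\begin{equation}\label{F-A.2}
\<\zeta^j,N'(B^j)\zeta^j\>=\<\zeta^j,N(B^j)\zeta^j\>\qquad\mbox{for every }j.
\end{equation}
We always include the one-dimensional pair $((1,\dots,1),1)$, which forces $\|u'\|=1$.

Let $\fA_n$ be the universal unital $*$-algebra generated by mutually orthogonal projections
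$p_1,\dots,p_n$ with sum $1$ and a projection $\gamma$. For each finite set of pairs, the vector
$u'$ defines a state on $\fA_n$ that vanishes at $\gamma$. It is bounded by $1$ on the words
$p_{i_1}\gamma\cdots\gamma p_{i_k}$, which span $\fA_n$. Take a pointwise cluster point of this
net of states. Its GNS representation provides a triple $(\cK_n,\Gamma_n,u_n)$ and projections
$P_i$. If $B\in\bP_d^n$ and $B_i\le I$, then the series \eqref{F-2.3} for $N'(B)$ converges
uniformly along the net. So \eqref{F-A.2} passes to the limit and gives
$N(B)=\Phi(\sum_iB_i\otimes P_i)$. The general case follows by homogeneity.\qed

\begin{thebibliography}{99}

\bibitem{AT} W. N. Anderson, Jr.\ and G. E. Trapp, Shorted operators II,
\emph{SIAM J. Appl. Math.} \textbf{28} (1975), 60--71.

\bibitem{ALM} T. Ando, C.-K. Li and R. Mathias, Geometric means,
\emph{Linear Algebra Appl.} \textbf{385} (2004), 305--334.

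\bibitem{BN} D. Belti\c t\u a and K.-H. Neeb, Schur-Weyl theory for $C^*$-algebras,
\emph{Math. Nachr.} \textbf{285} (2012), 1170--1198.

\bibitem{BH} R. Bhatia and J. Holbrook, Riemannian geometry and matrix geometric means,
\emph{Linear Algebra Appl.} \textbf{413} (2006), 594--618.

\bibitem{BS} M. Bo\.zejko and R. Speicher, Interpolations between bosonic and fermionic relations
given by generalized Brownian motions, \emph{Math. Z.} \textbf{222} (1996), 135--160.

\bibitem{DG} M. Duerinckx and A. Gloria, Analyticity of homogenized coefficients under Bernoulli
perturbations and the Clausius-Mossotti formulas, \emph{Arch. Ration. Mech. Anal.}
\textbf{220} (2016), 297--361.

\bibitem{GO} A. Gloria and F. Otto, An optimal variance estimate in stochastic homogenization of
discrete elliptic equations, \emph{Ann. Probab.} \textbf{39} (2011), 779--856.

\bibitem{GM} M. Gu\c t\u a and H. Maassen, Generalised Brownian motion and second quantisation,
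\emph{J. Funct. Anal.} \textbf{191} (2002), 241--275.

\bibitem{HL} F. Hiai and Y. Lim, Operator means of probability measures,
\emph{Adv. Math.} \textbf{365} (2020), 107038; arXiv:1901.03858.

\bibitem{HW} D. Hoshina and S. Wada, The ALM-framework in the theory of multivariate operator
means, arXiv:2506.13098.

\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators,
\emph{Math. Ann.} \textbf{246} (1980), 205--224.

\bibitem{La} J. Lawson, Existence and uniqueness of the Karcher mean on unital $C^*$-algebras,
arXiv:1901.09776.

\bibitem{LL1} J. Lawson and Y. Lim, Karcher means and Karcher equations of positive definite
operators, \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{1} (2014), 1--22.

\bibitem{LL2} J. Lawson and Y. Lim, Contractive barycentric maps,
\emph{J. Operator Theory} \textbf{77} (2017), 87--107.

\bibitem{LeP} Z. L\'eka and M. P\'alfia, Strong law of large numbers for generalized operator
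means, \emph{Adv. Math.} \textbf{457} (2024), 109933; Part II, arXiv:2608.30554.

\bibitem{LP} Y. Lim and M. P\'alfia, Matrix power means and the Karcher mean,
\emph{J. Funct. Anal.} \textbf{262} (2012), 1498--1514.

\bibitem{Mi} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem{Mo} M. Moakher, A differential geometric approach to the geometric mean of symmetric
positive-definite matrices, \emph{SIAM J. Matrix Anal. Appl.} \textbf{26} (2005), 735--747.

\bibitem{Pa0} M. P\'alfia, Weighted matrix means and symmetrization procedures, arXiv:1105.3398.

\bibitem{Pa1} M. P\'alfia, Operator means of probability measures and generalized Karcher
equations, \emph{Adv. Math.} \textbf{289} (2016), 951--1007.

\bibitem{Pa2} M. P\'alfia, Loewner's theorem in several variables, arXiv:1405.5076.

\bibitem{Pa3} M. P\'alfia, Analytic lifts of operator concave functions, arXiv:2009.12515.

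\bibitem{PT} J. E. Pascoe and R. Tully-Doyle, Free Pick functions: representations, asymptotic
behavior and matrix monotonicity in several noncommuting variables,
\emph{J. Funct. Anal.} \textbf{273} (2017), 283--328.

\bibitem{PV} J. Pitrik and D. Virosztek, A divergence center interpretation of general symmetric
Kubo-Ando means, and related weighted multivariate operator means, arXiv:2002.11678.

\bibitem{Se} I. E. Segal, The structure of a class of representations of the unitary group on a
Hilbert space, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 197--203.

\bibitem{St} V. Strassen, The existence of probability measures with given marginals,
\emph{Ann. Math. Statist.} \textbf{36} (1965), 423--439.

\end{thebibliography}

\end{document}
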